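\documentclass[11pt,article]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\rvx}{\mathbf{x}}
\newcommand{\rvy}{\mathbf{y}}
\newcommand{\rvz}{\mathbf{z}}
\newcommand{\rvv}{\mathbf{v}}
\newcommand{\rve}{\mathbf{e}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\onecolumn

\title{Feedback Capacity of Stationary Gaussian Channels:
Component Removal Beyond Rational Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study channels with additive stationary Gaussian noise and noiseless
feedback. Kim asserted that the optimal stationary input needs no
feedback-independent component. After a gap was found in his proof, Fay and
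Sabag, and Su, Xu and Han, established the assertion for rational noise
spectra. We treat all nonwhite spectra with integrable logarithm. For every
such spectrum, the component vanishes at all input powers outside a set of
finite Lebesgue measure. Exceptions do occur: they can fill any prescribed
compact interval of powers, even for continuous, almost white spectra, so the
assertion is false in general. We also determine how close to rational a
spectrum must be to exclude exceptions. If state-space models with $d$ states
approximate the noise with error $\exp(-c\,d/\log\log d)$, then for $c=40$ the
component vanishes at every power, whereas for $c=1/40$ it can carry almost
all of the power.
\end{abstract}

\section{Introduction}\label{sec:intro}
The channel studied in this paper is
\begin{equation}\label{eq:channel}
  \rvy_i=\rvx_i+\rvz_i,\qquad i=1,2,\ldots,
\end{equation}
where $\{\rvz_i\}$ is a real, zero-mean, stationary Gaussian process with
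power spectral density (PSD) $S_Z$. Each input $\rvx_i$ may depend on the
message and on $\rvy_1,\ldots,\rvy_{i-1}$, and a code of length $n$ must
satisfy $\sum_{i\le n}\mathbb E[\rvx_i^2]\le nP$. We write
$C_{\mathrm{FB}}(P)$ for the feedback capacity. When $S_Z$ is not constant,
\eqref{eq:channel} is an additive colored Gaussian noise (ACGN) channel.

\subsection{Feedback capacity of the ACGN channel}
Cover and Pombra \cite{CP} expressed $C_{\mathrm{FB}}$ as a limit of
finite-block problems. Their inputs are sums of a strictly causal linear
function of the noise and an independent Gaussian vector. Kim
\cite[Thm.~3.2]{Kim} showed that both parts can be taken stationary: if
$\log S_Z$ is integrable, then
\begin{equation}\label{eq:Kim}
  C_{\mathrm{FB}}(P)=
  \sup_{\substack{S_V\ge0,\ B\ \text{strictly causal}\\
  \int_{-\pi}^{\pi}(S_V+|B|^2S_Z)\frac{d\omega}{2\pi}\le P}}
  \frac12\int_{-\pi}^{\pi}\log\frac{S_V+|1+B|^2S_Z}{S_Z}\,\frac{d\omega}{2\pi}.
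\end{equation}
Here $S_V$ is the PSD of the \emph{feedback-independent component}. Kim also
asserted that a maximizer can be chosen with $S_V\equiv0$
\cite[Cor.~4.4]{Kim}. This \emph{component removal} links \eqref{eq:Kim} to
Schalkwijk--Kailath (SK) coding \cite{SK}, and it is the starting point of
\cite{LiElia,LiuHan}. Derpich and {\O}stergaard \cite{DO} showed that its
proof is erroneous.

Two recent papers address the gap. For nonwhite rational spectra, Fay and
Sabag \cite[Thm.~1]{FS} proved that every optimizer of a state-space capacity
program has no independent component, and they derived an SK scheme from it.
They asked whether removal holds for arbitrary stationary spectra. Su, Xu and
Han \cite{SXH} proved that, for every spectrum with integrable logarithm,
imposing $S_V\equiv0$ leaves the \emph{value} of the supremum \eqref{eq:Kim}
unchanged. For nonwhite noise they also showed that there is at most one
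maximizer, and that it has $S_V\equiv0$ if $S_Z$ is rational or if its output
spectrum is flat. Equality of the suprema comes from an approximation argument
and does not determine the maximizer. To our knowledge, removal at the
maximizer has remained open beyond these cases.

\subsection{Contribution}
We answer the question of Fay and Sabag in three parts.
Theorem~\ref{thm:main} drops rationality and puts no regularity condition in
its place: for every nonwhite noise, removal holds at all powers outside a set
of finite measure. Theorem~\ref{thm:all} proves removal at \emph{every} power
for a class that contains the rational spectra, the analytic spectra and the
standard long-memory models. Theorem~\ref{thm:fail} gives channels whose
unique optimizer has $S_V\not\equiv0$. These disprove Kim's assertion, show
that Theorem~\ref{thm:main} needs an exceptional set, and show that the
conditions of Theorem~\ref{thm:all} are sharp, one of them up to a constant.

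Several tools are borrowed. The optimality conditions in Lemma~\ref{lem:kkt}
are a form of Kim's \cite{Kim}, written in the variables of Liu and Han
\cite{LiuHan}. The uniqueness argument is from \cite{SXH}, where removal for
rational noise is likewise deduced from regularity of the output spectrum.
Quasi-analyticity under geometric rates of rational approximation, and energy
bounds for rational functions, go back to Gonchar \cite{Gon67,Gon69}.
Lemma~\ref{lem:quasi} combines such a bound with a quantitative form of the
fact that nonconstant indicators have infinite $H^{1/2}$ energy; see
\cite{Brezis}. We also use Newman's rational functions \cite{Newman} and the
Cauchy transform of a linear set, as in Pommerenke \cite{Pom}.

\paragraph*{Notation}
Logarithms are natural and $x^+:=\max\{x,0\}$. The unit disk is $\DD$, and
$\TT=\{e^{j\omega}\}$ carries the measure $d\mu=d\omega/2\pi$. Unmarked
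integrals, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mu)$.
The Hardy spaces are $\HH^2$ and $\HH^\infty$, and
$\Pi_+f:=\sum_{n\ge1}\hat f(n)z^n$ is the strictly causal part of $f$. Spectra
are even and filters have real coefficients. For $N\subset\mathbb R$, $|N|$ is
its outer Lebesgue measure.

\paragraph*{Organization}
Section~\ref{sec:model} sets up the noise model and the optimization. The
results are stated in Section~\ref{sec:main} and proved in
Section~\ref{sec:proofs}. Section~\ref{sec:concl} lists what remains open.

\section{Innovations models and feedback-capacity optimization}\label{sec:model}
A general noise has no finite-dimensional state, so we describe it by its
spectral factor.

\subsection{Noise model}
The following two assumptions are in force throughout.
\begin{assumption}\label{ass:pw}
Both $S_Z$ and $\log S_Z$ are integrable.
\end{assumption}
\begin{assumption}\label{ass:color}
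$S_Z$ is not almost everywhere (a.e.) constant.
\end{assumption}
The \emph{outer factor} of $S_Z$ is
$H:=\exp(\frac12\int\log S_Z+\Pi_+\log S_Z)\in\HH^2$. It is nonconstant and
$|H|^2=S_Z$. We have $\rvz_i=\sum_{n\ge0}\hat H(n)\rve_{i-n}$, where the
normalized innovations $\rve_i$ are i.i.d.\ $\mathcal N(0,1)$. Put
$\sigma^2:=\|H\|^2=\mathbb E[\rvz_i^2]$.

\subsection{Capacity optimization and optimal input law}
Substitute $F=(1+B)H$ in \eqref{eq:Kim}. A \emph{pair} $(S_V,F)$ consists of
an integrable $S_V\ge0$ and an $F\in\HH^2$ with $F(0)=H(0)$. It describes the
input
\begin{equation}\label{eq:input}
  \rvx_i=\sum_{n\ge1}\bigl(\hat F(n)-\hat H(n)\bigr)\rve_{i-n}+\rvv_i,
\end{equation}
where $\{\rvv_i\}$ is Gaussian with PSD $S_V$ and independent of the noise.
Its output PSD is $S_Y:=S_V+|F|^2$, and its power is
\begin{equation}\label{eq:power}
  \int S_V+\|F-H\|^2=\int S_Y-2\langle F,H\rangle+\sigma^2 .
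\end{equation}
An \emph{optimizer} at $P$ is a pair that maximizes the rate
$\frac12\int\log(S_Y/S_Z)$ among pairs of power at most $P$.

\begin{lemma}[Optimality conditions]\label{lem:kkt}
For each $P>0$ there is exactly one optimizer. Its power is $P$ and its rate
is $C_{\mathrm{FB}}(P)$. A pair of power $P$ is the optimizer if and only if,
for some water level $\nu>0$,
\begin{align}
  S_V&=(\nu-|F|^2)^+,\label{eq:water}\\
  \Pi_+U&=\Pi_+H,\qquad\text{where } U:=\bigl(1-\nu/|F|^2\bigr)^+F.\label{eq:orth}
\end{align}
\end{lemma}
Since $H$ is nonconstant, \eqref{eq:orth} implies $U\not\equiv0$. Our object
of study is the set of \emph{exceptional powers}
\[
  \EE:=\{P>0:\ \text{the optimizer at $P$ has } S_V\not\equiv0\}.
\]

\begin{remark}\label{rem:class}
As in \cite{FS}, the law \eqref{eq:input} allows mean-square limits of linear
functions of the past noise. A feasible filter $B\in z\HH^2$ in \eqref{eq:Kim}
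has $BH\in z\HH^2$, so any maximizer of \eqref{eq:Kim} is our optimizer. If
$S_Z$ is bounded away from zero, then $F/H-1\in z\HH^2$ for every pair, and
the two problems are identical.
\end{remark}

\subsection{Approximation by state-space models}
The rational functions in $\HH^2$ of degree at most $d$ are the transfer
functions of stable state-space models with $d$ states. Let
\[
  \varepsilon_d:=\inf_{\deg R\le d}\frac{\|H-R\|}{\sigma},\qquad
  d_k:=\min\{d:\ \varepsilon_d\le e^{-2^k}\},\quad k\ge1,
\]
where $R$ ranges over these functions. Thus $d_k$ states, driven by
$\{\rve_i\}$, are needed to reproduce the noise with relative
root-mean-square error $e^{-2^k}$. For a rational spectrum, $(d_k)$ is
bounded.

\section{Main results}\label{sec:main}
The first result holds under Assumptions~\ref{ass:pw} and~\ref{ass:color}
alone.

\begin{theorem}[Arbitrary spectra]\label{thm:main}
The set $\EE$ has finite measure. Moreover, for every $r>0$,
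\[
  \bigl|\EE\cap[Q,\infty)\bigr|=O(Q^{-r})\qquad\text{as }Q\to\infty.
\]
\end{theorem}
At every power outside this set, the optimal input is \eqref{eq:input} with
$\rvv_i=0$.

\begin{theorem}[Removal at every power]\label{thm:all}
We have $\EE=\emptyset$ under either of the following conditions:
\begin{enumerate}
\item[(i)] $\sum_{k\ge1}\exp(-40\,d_k/2^k)=\infty$;
\item[(ii)] $S_Z$ is real-analytic on $\TT$ except possibly at one point.
\end{enumerate}
\end{theorem}
The case of bounded $(d_k)$ in (i) is the removal statement of \cite{FS,SXH}.
Condition (i) lets $d_k$ grow as fast as $\frac1{40}2^k\log k$. Condition (ii)
covers fractional Gaussian noise and fractionally integrated ARMA noise, whose
spectra are singular only at $\omega=0$.

\subsection{Channels that need the independent component}
\begin{theorem}[Failure of removal]\label{thm:fail}
Let $0<\delta<1$. In each case below there is a continuous nonwhite PSD with
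$|S_Z-1|\le\delta$ on $\TT$ and with the stated properties.
\begin{enumerate}
\item[(i)] Given $0<P_1<P_2$: $S_Z$ is real-analytic except at two points, and
$[P_1,P_2]\subset\EE$.
\item[(ii)] Given $P>0$ and a nondecreasing sequence $(a_k)$ with
$\sum_ke^{-a_k}<\infty$: we have $d_k\le7a_k2^k$ for all large $k$, and the
optimizer at $P$ has $\int S_V\ge(1-\delta)P$.
\end{enumerate}
\end{theorem}
By Remark~\ref{rem:class}, for these channels and powers \eqref{eq:Kim} has a
maximizer, and no pair with $S_V\equiv0$ is one. So \cite[Cor.~4.4]{Kim} is
false in general. The supremum restricted to $S_V\equiv0$, which equals
$C_{\mathrm{FB}}(P)$ by \cite{SXH}, is not attained.

Theorems~\ref{thm:all}(i) and~\ref{thm:fail}(ii) locate the boundary between
the two behaviors.

\begin{corollary}[Threshold]\label{cor:threshold}
\mbox{}
\begin{enumerate}
\item[(i)] Let $(a_k)$ be positive and nondecreasing. Every nonwhite noise
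with $d_k=O(a_k2^k)$ has $\EE=\emptyset$ if and only if
$\sum_ke^{-Ca_k}=\infty$ for every $C>0$.
\item[(ii)] The bound $\varepsilon_d\le\exp(-c\,d/\log\log d)$ for all large
$d$ implies $\EE=\emptyset$ when $c=40$. It does not when $c=1/40$.
\end{enumerate}
\end{corollary}

\section{Proofs}\label{sec:proofs}
We prove the three theorems in order. Lemma~\ref{lem:kkt} and an elementary
lemma on $\Pi_+$ (Lemma~\ref{lem:proj}) are proved in
Section~\ref{sec:tech}.

\subsection{Notation and standard facts}
We use the following facts from \cite{Duren,Garnett}. A meromorphic function
on $\DD$ has \emph{bounded type} if it is a quotient of $\HH^\infty$
functions. These functions form a field that contains $\HH^2$. Each has
nontangential limits a.e., and it is identically zero if these limits vanish
on a set of positive measure. We call this \emph{boundary uniqueness}. A
nonzero $f\in\HH^2$ has $\log|f|\in L^1$ and $\log|f(0)|\le\int\log|f|$, with
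equality if $f$ is outer. An analytic function that is continuous and
zero-free on $\overline\DD$ is outer. The polynomial multiples of an outer
function are dense in $\HH^2$ (Beurling). Finally, $\Pi_+$ is bounded on the
Banach algebra $C^{1/4}$ of H\"older-$\frac14$ functions on $\TT$ (Privalov).

\subsection{Proof of Theorem~\ref{thm:main}}
We will see that the exceptional powers produce only countably many functions
$U$. The first lemma bounds $U$ uniformly. The second shows that a single $U$
is compatible with few large water levels.

\begin{lemma}[Output factor]\label{lem:output}
Let a pair of power $P$ satisfy \eqref{eq:water}--\eqref{eq:orth}. Let $G$ be
the outer factor of $S_Y$, and let $\phi:=F/G$. Then:
\begin{enumerate}
\item[(i)] $\phi\in\HH^\infty$, $|\phi|\le1$, and $G=G(0)+\Pi_+(H\bar\phi)$;
\item[(ii)] $P=\int s_\nu^2-\|U-H\|^2$, where $s_\nu$ is the positive root of
$s^2+|U|s=\nu$; in particular $P\le\nu$;
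\item[(iii)] if $\nu\ge4\sigma^2$, then $\|U\|^2\le8\sigma^2$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Water levels sharing one $U$]\label{lem:levels}
Let $U\in L^2$ have $p:=\mu\{U=0\}\in(0,1)$. Let $N$ be the set of $\nu>0$ for
which some $F_\nu\in\HH^2$ satisfies $F_\nu(0)=H(0)$ and
$(1-\nu/|F_\nu|^2)^+F_\nu=U$. Then $N$ is the union of a bounded set and a
countable set, and for every $Q>0$,
\begin{equation}\label{eq:levels}
  \bigl|N\cap[Q,2Q]\bigr|\le28\,Q\left(\frac{\|U\|^2}{4Q}\right)^{1/p-1}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $P\in\EE$, fix $\nu(P)$ and $U_P$ as in Lemma~\ref{lem:kkt}. The
function $U_P$ is nonzero and vanishes on $\{S_V>0\}$, which has positive
measure. By \eqref{eq:orth}, $\overline{U_P-U_{P'}}\in\HH^2$. Boundary
uniqueness shows that either $U_P=U_{P'}$ or their zero sets meet in a null
set. Hence only countably many distinct functions $U_\ell$ occur, and the
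measures $p_\ell\in(0,1)$ of their zero sets satisfy $\sum_\ell p_\ell\le1$.

Let $N_\ell:=\{\nu(P):P\in\EE,\ U_P=U_\ell\}$. For fixed $U$, both $s_\nu^2$
and $|U|s_\nu$ are nondecreasing in $\nu$, and their sum is $\nu$. By
Lemma~\ref{lem:output}(ii), $P$ is therefore a $1$-Lipschitz function of $\nu$
on $N_\ell$. Since also $P\le\nu(P)$,
\begin{equation}\label{eq:transfer}
  |\EE\cap[Q,\infty)|\le\sum_\ell|N_\ell\cap[Q,\infty)|.
\end{equation}

Only finitely many $\ell$ have $p_\ell>1/(r+2)$. By Lemma~\ref{lem:levels},
they contribute nothing to \eqref{eq:transfer} once $Q$ is large. Take any
other $\ell$, let $Q\ge4\sigma^2$, and put $x:=2\sigma^2/Q\le\frac12$. If
$N_\ell$ meets $[Q,2Q]$, then $\|U_\ell\|^2\le8\sigma^2$ by
Lemma~\ref{lem:output}(iii). So \eqref{eq:levels} gives
\[
  |N_\ell\cap[Q,2Q]|\le28\,Qx^{1/p_\ell-1}
  \le28\,Qx^{r+1}2^{\,r+2-1/p_\ell}
  \le28\cdot2^{r+2}\,Qx^{r+1}p_\ell .
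\]
The sum over these $\ell$ is $O(Q^{-r})$. Adding the bounds for
$Q,2Q,4Q,\ldots$ proves the tail estimate, and $|\EE|<\infty$ follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:output}]
(i) By \eqref{eq:water}, $S_Y=\max\{\nu,|F|^2\}$. Thus $|G|\ge\sqrt\nu$ in
$\DD$, and $\phi\in\HH^\infty$ with $|\phi|\le1$. On $\TT$ we have
$U\bar F=S_Y-\nu$, and $|\phi|=1$ wherever $U\ne0$. Hence
\begin{equation}\label{eq:Uphi}
  U\bar\phi=G-\nu/\bar G,\qquad |U|=|G-\nu/\bar G|=|G|-\nu/|G|.
\end{equation}
The functions $(U-H)\bar\phi$ and $\nu/\bar G$ have no positive frequencies.
Applying $\Pi_+$ to \eqref{eq:Uphi} proves (i).

(ii) By \eqref{eq:orth}, $U-H$ is orthogonal to $F-H\in z\HH^2$, so
$\|F-H\|^2=\|F-U\|^2-\|U-H\|^2$. Checking the cases $|F|^2\le\nu$ and
$|F|^2>\nu$ gives $S_V+|F-U|^2=\nu^2/S_Y$. By \eqref{eq:Uphi},
$\nu/|G|=s_\nu$. Substituting in \eqref{eq:power} proves the formula, and
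$s_\nu^2\le\nu$ gives $P\le\nu$.

(iii) Put $g_0:=G(0)\ge\sqrt\nu$ and $\gamma:=g_0-\nu/g_0\ge0$. The
decomposition
\[
  U\bar\phi=(G-g_0)+\gamma+(\nu/g_0-\nu/\bar G)
\]
separates positive, zero and negative frequencies. The first term has norm at
most $\sigma$ by (i). The last has modulus $\nu|G-g_0|/(g_0|G|)\le|G-g_0|$.
Since $0<\phi(0)=H(0)/g_0\le\sigma/\sqrt\nu\le\frac12$, \eqref{eq:orth} gives
\[
  \gamma=\langle U,\phi\rangle=\hat U(0)\phi(0)+\langle\Pi_+H,\phi\rangle
  \le\tfrac12\|U\|+\sigma .
\]
Therefore
$\|U\|^2\le2\sigma^2+(\frac12\|U\|+\sigma)^2\le4\sigma^2+\frac12\|U\|^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:levels}]
We may assume that $N$ contains two points $\nu_1\ne\nu_2$, with functions
$F_1,F_2$. We construct a meromorphic function that omits $-\nu$ for all but
countably many $\nu\in N$, and then bound its omitted set.

Let $A:=\{U\ne0\}$. For $\nu\in N$ we have, on $A$, $F_\nu=|F_\nu|U/|U|$ and
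$|F_\nu|^2-|U||F_\nu|=\nu$. Hence
\begin{equation}\label{eq:quadratic}
  F_\nu^2=UF_\nu+\nu\,U^2/|U|^2\qquad\text{a.e. on }A.
\end{equation}
Define functions of bounded type by
\[
  a:=\frac{\nu_2F_1^2-\nu_1F_2^2}{\nu_2F_1-\nu_1F_2},\qquad
  b:=\frac{F_1F_2(F_2-F_1)}{\nu_2F_1-\nu_1F_2}.
\]
The denominator is nonzero at the origin, so $a(0)=H(0)>0$ and $b(0)=0$. It is
also nonzero a.e.\ on $\TT$. Cramer's rule, applied to \eqref{eq:quadratic} at
$\nu_1$ and $\nu_2$, gives $a=U$ and $b=U^2/|U|^2$ a.e.\ on $A$. In particular
$b\not\equiv0$. Thus $q:=a^2/(4b)$ is meromorphic in $\DD$, has a pole at the
origin, and has boundary values $|U|^2/4$ a.e.\ on $A$.

For every $\nu\in N$, \eqref{eq:quadratic} and boundary uniqueness give
$F_\nu^2=aF_\nu+\nu b$ in $\DD$. Equivalently,
\[
  (2F_\nu-a)^2=4b\,(q+\nu).
\]
The square of a meromorphic function has no simple zero. So any point where
$q=-\nu$ is a zero or pole of $b$, or a zero of $q'$. These points form a
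countable set that does not depend on $\nu$. Hence all but countably many
points of $N$ lie in
\[
  \Omega:=\{\nu\ge0:\ -\nu\notin q(\DD)\}.
\]
The set $q(\DD)$ is open in the Riemann sphere and contains $\infty$. Thus
$\Omega$ is compact, which proves the first claim.

Now let $\Omega_Q:=\Omega\cap[Q,2Q]$, and assume $|\Omega_Q|>0$. Define
\[
  \Lambda(x):=\int_{\Omega_Q}\frac{d\nu}{x+\nu},\qquad
  \lambda:=\Lambda(0)\in\Bigl[\frac{|\Omega_Q|}{2Q},\,\log2\Bigr].
\]
The function $\Lambda$ is analytic off $-\Omega_Q$, vanishes at $\infty$, and
satisfies $|\operatorname{Im}\Lambda|\le\pi$. Hence $g:=\Lambda\circ q$ is
analytic in $\DD$, with $g(0)=0$ and $|\operatorname{Im}g|\le\pi$. It follows
that $g\in\HH^2$. On $A$ its boundary values $\Lambda(|U|^2/4)$ are real, so
\[
  \|g\|^2=2\|\operatorname{Im}g\|^2\le2\pi^2p,\qquad
  \int_{\TT\setminus A}|g|\,d\mu\le\sqrt2\,\pi p .
\]
For $x\ge0$ we have
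$0\le\lambda-\Lambda(x)=\int_{\Omega_Q}\frac{x\,d\nu}{\nu(x+\nu)}\le\lambda x/Q$.
Using concavity of the logarithm on $A$ and on its complement, we obtain
\[
  \log\lambda\le\int\log|\lambda-g|
  \le(1-p)\log\frac{\lambda\|U\|^2}{4Q(1-p)}+p\log(\lambda+\sqrt2\,\pi).
\]
Since $(1-p)^{-(1-p)/p}\le e$, this rearranges to
\[
  \lambda\le e\,(\log2+\sqrt2\,\pi)\left(\frac{\|U\|^2}{4Q}\right)^{1/p-1}.
\]
The constant is less than $14$ and $|\Omega_Q|\le2Q\lambda$, so
\eqref{eq:levels} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}
Lemma~\ref{lem:output}(i) shows that the optimal output is no harder to
approximate than the noise. The next lemma shows that a well-approximated
nonzero function cannot vanish on a set of positive measure.

\begin{lemma}[Quasi-analyticity]\label{lem:quasi}
Let $W\ge0$ be integrable, with $0<\mu\{W=0\}<1$. Let $W_k$ be rational
functions of degree at most $2d_k$ such that $W_k(1/z)=W_k(z)$ and
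$\int|W-W_k|=O(e^{-2^k})$. Then $\sum_k\exp(-40\,d_k/2^k)<\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Fix $P>0$, take $G$ and $\phi$ from Lemma~\ref{lem:output}, and put
$W:=|G|^2-\nu\ge0$. By \eqref{eq:Uphi}, $W\not\equiv0$. By \eqref{eq:water},
$S_V=0$ wherever $W>0$. It suffices to show that $\mu\{W=0\}=0$.

(i) Choose rational $R_k\in\HH^2$ of degree at most $d_k$ with
$\|H-R_k\|\le2\sigma e^{-2^k}$. Let $G_k:=G(0)+\Pi_+(R_k\bar\phi)$. By
Lemma~\ref{lem:proj}(i), $G_k$ is rational of degree at most $d_k$. By
Lemma~\ref{lem:output}(i), $\|G-G_k\|\le\|H-R_k\|$. The Cauchy--Schwarz
inequality shows that $W_k(z):=G_k(z)G_k(1/z)-\nu$ approximates $W$ as in
Lemma~\ref{lem:quasi}. The series diverges by hypothesis, so $\mu\{W=0\}=0$.

(ii) Let $S_Z$ be real-analytic on the arc $I:=\TT\setminus\{\zeta_0\}$, and
let $\zeta\in I$. Write $S_Z=|1-\bar\zeta z|^{2n}S_1$, where $n\ge0$ is an
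integer and $S_1$ is positive and real-analytic near $\zeta$. Then $H$ is a
constant multiple of $(1-\bar\zeta z)^n\exp(\Pi_+\log S_1)$. By
Lemma~\ref{lem:proj}(ii), $H$ is analytic at $\zeta$, and so along all of $I$.
The same lemma then shows that $G=G(0)+\Pi_+(H\bar\phi)$ is analytic along
$I$. Thus $W$ is a nonzero real-analytic function on the connected arc $I$,
and its zeros there are isolated.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quasi}]
Let $E:=\{W=0\}$ and $L:=2^k$. We bound from both sides the measure $\eta_k$
of the transition set
\[
  M_k:=\{z\in\TT:\ e^{-3L/4}<|W_k(z)|<e^{-L/4}\}.
\]

\emph{Upper bound.} By Markov's inequality, $|W-W_k|\le\frac12e^{-3L/4}$
outside a set $X_k$ of measure $O(e^{-L/4})$. For large $k$, a point of
$M_k\setminus X_k$ therefore satisfies $2^{k-3}<\log(1/W)<2^k$. A given point
satisfies this for at most three values of $k$. Hence
\begin{equation}\label{eq:summable}
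  \sum_k\eta_k<\infty.
\end{equation}

\emph{Lower bound.} On the Riemann sphere define the Lipschitz function
\[
  \chi_k:=\min\Bigl\{1,\Bigl(\frac2L\log\frac1{|W_k|}-\frac12\Bigr)^+\Bigr\}.
\]
On $\TT\setminus M_k$ it takes only the values $0$ and $1$. Outside $X_k$ it
equals $1$ on $E$ and $0$ on $\{W\ge2e^{-L/4}\}$. Thus $\chi_k\to1_E$ in
$L^1(\TT)$.

As a function of $w=W_k(z)$, $\chi_k$ has Dirichlet integral
$(2/L)^2\cdot2\pi\cdot L/2=4\pi/L$. By conformal invariance and the degree
bound, its Dirichlet integral in $z$ is at most $8\pi d_k/L$. The symmetry
$z\mapsto1/z$ places half of it in $\DD$. Dirichlet's principle gives
$2\pi\sum_n|n||\hat\chi_k(n)|^2\le4\pi d_k/L$. View $\chi_k$ as a function of
$\omega$, and put
$\Delta_k(t):=\int_{-\pi}^{\pi}|\chi_k(\omega+t)-\chi_k(\omega)|^2d\omega$.
By Parseval's identity,
\begin{equation}\label{eq:energy}
  \int_0^\pi\frac{\Delta_k(t)}{t^2}\,dt
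  \le\frac12\int_{-\pi}^{\pi}\frac{\Delta_k(t)}{|e^{jt}-1|^2}\,dt
  =2\pi^2\sum_n|n||\hat\chi_k(n)|^2\le\frac{40\,d_k}{L}.
\end{equation}

Choose a smooth periodic $\psi$ with $|\psi|\le1$ and
$\int_E\psi'\,d\omega>7/4$. To obtain it, let $\psi$ rise from $-1$ to $1$ on
a short arc around a density point of $E$, and fall back on a short arc around
a density point of $\TT\setminus E$. Then
\[
  \int_{-\pi}^{\pi}|\chi_k(\omega+t)-\chi_k(\omega)|\,d\omega
  \ge\int_{-\pi}^{\pi}\chi_k(\omega)\bigl(\psi(\omega)-\psi(\omega-t)\bigr)d\omega
  =t\int_{-\pi}^{\pi}\chi_k\psi'\,d\omega+O(t^2),
\]
uniformly in $k$. So there is $t_0\in(0,\pi)$ such that the left side is at
least $3t/2$ for all $0<t\le t_0$ and all large $k$.

The number $x=|\chi_k(\omega+t)-\chi_k(\omega)|$ always satisfies
$x^2\ge x-\frac14$. It satisfies $x^2=x$ unless $\omega$ or $\omega+t$
corresponds to a point of $M_k$. Hence $\Delta_k(t)\ge3t/2-\pi\eta_k\ge t$ for
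$2\pi\eta_k\le t\le t_0$. With \eqref{eq:energy}, this gives
\[
  \eta_k\ge\frac{t_0}{2\pi}\exp(-40\,d_k/2^k)
\]
for all large $k$. The claim now follows from \eqref{eq:summable}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fail} and Corollary~\ref{cor:threshold}}
We choose the optimizer first and recover the noise from \eqref{eq:orth}.

\begin{lemma}[Noise with a prescribed optimizer]\label{lem:inverse}
Let $\nu>0$ and $F\in\HH^2$, and define $S_V:=(\nu-|F|^2)^+$ and
$U:=(1-\nu/|F|^2)^+F$. Suppose that $S_V\not\equiv0$, $U\not\equiv0$,
$U\in C^{1/4}$ and $\sup_\TT|\Pi_+U|<F(0)$. Then $H:=F(0)+\Pi_+U$ is the outer
factor of a continuous, positive, nonwhite PSD. For this noise, $(S_V,F)$ is
the optimizer at its own power.
\end{lemma}
\begin{proof}
The function $H$ is continuous and zero-free on $\overline\DD$, so it is
outer. If it were constant, then $\bar U$ would be a nonzero element of
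$\HH^2$ vanishing on $\{S_V>0\}$, contrary to boundary uniqueness. Conditions
\eqref{eq:water}--\eqref{eq:orth} hold by construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}(i)]
We construct functions $F_\nu$ for which neither $F_\nu(0)$ nor $U$ depends on
$\nu$. Put $K:=P_2+2$. For $0<\alpha<\pi/2$ let
\[
  q(z):=K\Bigl(\frac{z+1/z}{2}-\cos\alpha\Bigr),\qquad
  q(e^{j\omega})=K(\cos\omega-\cos\alpha).
\]
For $0\le\nu\le K$, both zeros of the quadratic $z(q+\nu)$ lie on
$\TT\setminus\{\pm1\}$. It therefore has a square root $r_\nu$ that is
analytic in $\DD$, continuous on $\overline\DD$ and positive on $[-1,1]$, with
$r_\nu(0)=\sqrt{K/2}$. For $0\le\omega\le\pi$, continuity and the values at
$z=\pm1$ give
\[
  e^{-j\omega/2}r_\nu=\sqrt{q+\nu}\ \text{ where }q\ge-\nu,\qquad
  e^{-j\omega/2}r_\nu=-j\sqrt{|q+\nu|}\ \text{ where }q<-\nu .
\]
So for $\nu>0$ the even function $m_\nu:=|r_0+r_\nu|^2/\nu$ equals
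\[
  m_\nu=\begin{cases}
   \bigl(\sqrt{q/\nu}+\sqrt{q/\nu+1}\bigr)^2,&q>0,\\
   1,&-\nu\le q\le0,\\
   \bigl(\sqrt{|q|/\nu}+\sqrt{|q|/\nu-1}\bigr)^2,&q<-\nu.
  \end{cases}
\]
In particular, for $\nu>1$ we have $m_\nu<m_1$ on the nonempty arc $\{q<-1\}$.

Let $\Theta$ be the outer factor of the function equal to $1/m_1$ on that arc
and to $1$ elsewhere. Define
\[
  F_\nu:=\Theta\,(r_0+r_\nu),\qquad 1\le\nu\le K.
\]
The value $F_\nu(0)=\sqrt{2K}\,\Theta(0)$ does not depend on $\nu$. We have
$|F_\nu|^2>\nu$ exactly on $\{q>0\}=\{|\omega|<\alpha\}$. For $\nu>1$ we have
$|F_\nu|^2<\nu$ on $\{q<-1\}$, so $S_V\not\equiv0$. The identity
$\nu/(\sqrt{q+\nu}+\sqrt q)=\sqrt{q+\nu}-\sqrt q$ gives
\[
  U=\bigl(1-\nu/|F_\nu|^2\bigr)^+F_\nu=2\,\Theta\,e^{j\omega/2}\sqrt{q^+},
\]
which does not depend on $\nu$ either.

Now let $\alpha\to0$. The function $\log|\Theta|$ is bounded uniformly in
$\alpha$ and vanishes on the fixed arc $\{K(1-\cos\omega)\le1\}$. By
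\eqref{eq:cauchy} below, $\Theta$ is analytic in a fixed neighborhood of
$z=1$, with uniformly bounded derivative. The H\"older-$\frac12$ constant of
$\sqrt{q^+}$ is at most $\sqrt K$, and its supremum tends to zero. Hence
$U\to0$ in $C^{1/4}$, and $\Pi_+U\to0$ uniformly.

Since $(r_1+r_0)(r_1-r_0)=z$ and $r_1(0)+r_0(0)>0$, the function $r_0+r_1$ is
zero-free on $\overline\DD$. So $F_1$ is outer. Its modulus tends to $1$
uniformly on $\TT$, and therefore $F_1(0)\to1$.

For small $\alpha$, Lemma~\ref{lem:inverse} thus applies to every
$\nu\in(1,K]$ with the same $H=F_1(0)+\Pi_+U$, and $H\to1$ uniformly. By
Lemma~\ref{lem:proj}(ii), $|H|^2$ is real-analytic except at
$\omega=\pm\alpha$. By Lemma~\ref{lem:output}(ii), the power of the pair at
level $\nu$ is continuous in $\nu$ and tends to $\nu-1$ as $\alpha\to0$. For
small $\alpha$ it is below $P_1$ at $\nu=1+P_1/2$ and above $P_2$ at $\nu=K$.
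Hence $[P_1,P_2]\subset\EE$.
\end{proof}

For part (ii) we need a converse to Lemma~\ref{lem:quasi}.

\begin{lemma}[A nearly rational cutoff]\label{lem:cutoff}
Let $(a_k)$ be nondecreasing with $\sum_ke^{-a_k}<\infty$, and let
$0<\xi\le1$. There is a H\"older-$\frac14$ function $w:[-1,1]\to[0,1]$, with
$w=0$ on $[-1,0]$ and $w(\xi)>0$, that has the following property. For all
large $k$, some real rational $w_k$ of degree at most $7a_k2^k$ satisfies
$|w-w_k|\le2\cdot3^{-2^k}$ on $[-1,1]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fail}(ii)]
Put $\nu:=1+P$ and let $\alpha>0$ be small. Choose a smooth even
$S:\TT\to[0,P]$ that is $0$ for $|\omega|\le\alpha$ and $P$ for
$|\omega|\ge2\alpha$. Apply Lemma~\ref{lem:cutoff} with
$\xi=(1-\cos\alpha)/2$, and define
\[
  x(z):=\frac{z+1/z}{4}-\frac{\cos\alpha}{2},\qquad W:=w\circ x,\qquad
  W_k:=w_k\circ x .
\]
Then $W\in C^{1/4}$, $W\not\equiv0$ and $SW=0$. For $0\le\tau\le1$, let
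$F_\tau$ be the outer factor of $\nu-S+\tau W\ge1$. The functions in
Lemma~\ref{lem:inverse} are then
\[
  S_V=S,\qquad U=\tau W/\bar F_\tau .
\]
The functions $1/F_\tau$ are bounded in $C^{1/4}$, so $U\to0$ in $C^{1/4}$ as
$\tau\to0$. Thus Lemma~\ref{lem:inverse} applies for small $\tau>0$, and $H$
tends uniformly to the constant $F_0(0)$. The power of the optimizer
$(S,F_\tau)$ tends to
\[
  \int S+\|F_0\|^2-F_0(0)^2=\nu-F_0(0)^2 .
\]
As $\alpha\to0$, we have $F_0(0)^2=\exp\int\log(\nu-S)\to1$ and
$\int S\to P$. Choosing first $\alpha$ and then $\tau$ small, we can make $H$
uniformly close to $1$, and make both $\int S$ and the power close to $P$.

The map $x$ is one-to-one on $1<|z|\le\infty$. So $W_k$ has at most $7a_k2^k$
poles there, and it has none on $\TT$. By Lemma~\ref{lem:proj}(i),
$R_k:=F_\tau(0)+\Pi_+(\tau W_k/\bar F_\tau)$ is rational of degree at most
$7a_k2^k$. For large $k$ we have
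$\|H-R_k\|\le2\cdot3^{-2^k}\le\sigma e^{-2^k}$, and so $d_k\le7a_k2^k$.

Finally, multiply $H$ and $F_\tau$ by a constant $c$, and $\nu$ and $S$ by
$c^2$. This preserves \eqref{eq:water}--\eqref{eq:orth} and $(d_k)$. A
suitable $c$ close to $1$ makes the power exactly $P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cutoff}]
Replacing $a_k$ by $\min\{a_k,k\}$, we may assume $a_k\le k$. Put
\[
  \eta_k:=e^{-a_k},\qquad \delta_k:=3^{-2^k},\qquad x_k:=2\sum_{l\ge k}\eta_l .
\]
Fix $k_0\ge1$ with $a_{k_0}\ge1$ and $x_{k_0}+\eta_{k_0}\le\xi$. For
$k\ge k_0$ let $J_k:=\lceil\log_2(1/\eta_k)\rceil$ and
\[
  \rho_k(y):=\prod_{l=0}^{J_k}\frac{2^{-l}-y}{2^{-l}+y},\qquad
  u_k(y):=\frac1{1+\rho_k(y)^{2^k}} .
\]
On the real line, $0\le u_k\le1$ and $u_k(-y)=1-u_k(y)$. For $y\ge0$ every
factor of $\rho_k$ has modulus at most $1$. For $\eta_k\le y\le2$ some $l$ has
$1\le2^ly\le2$, and that factor has modulus at most $1/3$. Hence
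\begin{equation}\label{eq:step}
  u_k\ge1-\delta_k\ \text{ on }[\eta_k,2],\qquad
  u_k\le\delta_k\ \text{ on }[-2,-\eta_k].
\end{equation}

Let $w_k(x):=\prod_{l=k_0}^ku_l(x-x_l)$, and let $w$ be the decreasing limit
of these products on $[-1,1]$. By \eqref{eq:step}, $w=0$ on $[-1,0]$ and
$w(\xi)\ge\prod_l(1-\delta_l)>0$. Since $J_l+1\le3.5\,a_l$, the degree of
$w_k$ is at most $\sum_{l=k_0}^k2^l(J_l+1)\le7a_k2^k$.

If $x\le x_k-\eta_k$, then $w_k(x)\le\delta_k$. Otherwise
$x-x_{k+1}\ge\eta_k\ge\eta_{k+1}$, and then
$1-u_{k+1}(x-x_{k+1})\le\delta_{k+1}$. In both cases
$0\le w_k-w_{k+1}\le\delta_k$. Summing gives $|w-w_k|\le2\delta_k$.

For $y\ge0$ we have $|\rho_k'(y)|\le\sum_{l=0}^{J_k}2^{l+1}\le8e^k$. By
symmetry, $|u_k'|\le8(2e)^k$ on the whole line. So $w_k-w_{k+1}$ has Lipschitz
constant $O((2e)^k)$, and its H\"older-$\frac14$ constant is
$O(\delta_k^{3/4}(2e)^{k/4})$. These constants are summable, so $w$ is
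H\"older-$\frac14$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
(i) If the series diverges for every $C$, apply Theorem~\ref{thm:all}(i). If
it converges for some $C$, apply Theorem~\ref{thm:fail}(ii) to $(Ca_k)$.

(ii) Let $c=40$ and $d:=\lceil2^k(\log k)/40\rceil$. For large $k$ we have
$\log\log d\le\log k$, so $\varepsilon_d\le e^{-2^k}$ and $d_k\le d$. Then
$\exp(-40\,d_k/2^k)\ge1/(2k)$ for large $k$, and Theorem~\ref{thm:all}(i)
applies.

For the second claim, take $a_k=2\log k$ in Theorem~\ref{thm:fail}(ii). Given
a large $d$, let $k$ be the largest integer with $14\cdot2^k\log k\le d$. Then
$\varepsilon_d\le e^{-2^k}$, and
$d<28\cdot2^k\log(k+1)\le40\cdot2^k\log\log d$.
\end{proof}

\subsection{Technical lemmas}\label{sec:tech}
\begin{proof}[Proof of Lemma~\ref{lem:kkt}]
Let $C(P)$ be the supremum of the rate over pairs of power at most $P$. In the
variables $(S_Y,F)$, the constraint $S_Y\ge|F|^2$ is convex, the power
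\eqref{eq:power} is affine, and the rate is concave. So $C$ is concave and
nondecreasing on $[0,\infty)$. It is finite by Jensen's inequality, and the
pairs $(S_V,F)=(P,H)$ show that it is unbounded.

\emph{Value.} By Remark~\ref{rem:class}, $C\ge C_{\mathrm{FB}}$. Conversely,
take a pair of power less than $P$. By Beurling's theorem there are strictly
causal polynomials $B_n$ with $F_n:=(1+B_n)H\to F$ in $\HH^2$. The spectra
$(S_Y-|F_n|^2)^+$ tend to $S_V$ in $L^1$. Together with $B_n$ they are
feasible in \eqref{eq:Kim} for large $n$, and their output PSD is at least
$S_Y$. Since $C$ is continuous at $P>0$, we get $C(P)=C_{\mathrm{FB}}(P)$.

\emph{Existence.} In the variables $(t,F)$ with $t=\sqrt{S_Y}$, the feasible
set is closed, bounded and convex in $L^2\times\HH^2$, hence weakly compact.
The functional $\int\log t$ is concave. It is upper semicontinuous by Fatou's
lemma applied to $t-\log t\ge0$, and therefore weakly upper semicontinuous. So
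an optimizer exists. Its power is $P$, since otherwise a constant could be
added to $S_V$.

\emph{Conditions.} The function $C$ has a positive supergradient $1/(2\nu)$ at
$P$. Hence an optimizer maximizes
\begin{equation}\label{eq:lagrange}
  \int(\nu\log S_Y-S_Y)+2\langle F,H\rangle
\end{equation}
over all pairs. Conversely, a maximizer of \eqref{eq:lagrange} for any $\nu>0$
is an optimizer at its own power. For fixed $F$, the unique best choice is
$S_Y=\max\{\nu,|F|^2\}$, which is \eqref{eq:water}. It remains to minimize
$\int\Phi(F)-2\langle F,H\rangle$ over $F\in H+z\HH^2$, where
\[
  \Phi(u):=\max\{\nu,|u|^2\}-\nu\log\max\{\nu,|u|^2\}.
\]
This function is convex and continuously differentiable on $\mathbb C$. Its
gradient $2(1-\nu/|u|^2)^+u$ grows at most linearly, so we may differentiate
under the integral. Thus $F$ is a minimizer if and only if $U-H$ is orthogonal
to $z\HH^2$, which is \eqref{eq:orth}.

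\emph{Uniqueness.} Average two optimizers in the variables $(S_Y,F)$. Strict
concavity shows that they have the same $S_Y$. The average is an optimizer with
$S_V\ge\frac14|F_1-F_2|^2$. If $F_1\ne F_2$, this is positive a.e., so the
average has $U\equiv0$. By \eqref{eq:orth}, this contradicts
Assumption~\ref{ass:color}.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $\phi\in\HH^\infty$ and $R\in L^1(\TT)$.
\begin{enumerate}
\item[(i)] If $R$ is rational with at most $d$ poles in $1<|z|\le\infty$,
counted with multiplicity, then $\Pi_+(R\bar\phi)$ is a rational function in
$\HH^2$ of degree at most $d$.
\item[(ii)] If $R$ is real-analytic on an open arc, then $\Pi_+(R\bar\phi)$
continues analytically from $\DD$ across that arc.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\phi^*(z):=\overline{\phi(1/\bar z)}$ is bounded and analytic in
$1<|z|\le\infty$, with boundary values $\bar\phi$. For (i), let $\Sigma$ be
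the sum of the principal parts of $R\phi^*$ in that region. It has degree at
most $d$. The difference $R\phi^*-\Sigma$ is bounded and analytic there, so it
has no positive frequencies. Hence $\Pi_+(R\bar\phi)=\Sigma-\Sigma(0)$.

For (ii), use
\begin{equation}\label{eq:cauchy}
  (\Pi_+f)(z)=\frac{z}{2\pi j}\oint_\TT\frac{f(\zeta)\,d\zeta}{\zeta(\zeta-z)},
  \qquad z\in\DD .
\end{equation}
Just outside any closed subarc, $R\phi^*$ is bounded and analytic. By Cauchy's
theorem and dominated convergence, that part of the contour can be pushed into
$|\zeta|>1$ with its endpoints fixed. The resulting integral is analytic in
$z$ across the interior of the subarc.
\end{proof}

\section{Conclusions}\label{sec:concl}
For every nonwhite stationary Gaussian noise with integrable log-spectrum, the
optimal input is a linear function of the past noise at all powers outside a
set of finite measure. That set can contain intervals, so component removal is
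not a general law. State-space approximability guarantees that it is empty
down to the rate $\exp(-\Theta(d/\log\log d))$, and no further.

We have not determined the critical constant in
Corollary~\ref{cor:threshold}(ii), or whether $\EE$ can be unbounded. The
questions raised in \cite{FS} on MIMO channels and nonstationary noise are not
addressed here.

\end{document}
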